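\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{myrule}{Rule}

\newcommand{\var}{\mathsf{var}}
\newcommand{\cla}{\mathsf{cla}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\bw}{\mathsf{bdw}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Backdoors of Bounded Width:\\ Model Counting Beyond Treewidth and Strong Backdoor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree decomposition takes a CNF formula apart with any number of small separators, but it only deletes their vertices. A strong backdoor set also profits from the clauses that an assignment satisfies, but it has only a few variables. We study the common generalization that arises when deletion is replaced by instantiation in the definition of treewidth. The resulting parameter, \emph{backdoor width}, lets the decomposition depend on the truth values chosen along the way, and it does not limit the number of such choices. We show that
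\begin{enumerate}
\item \#SAT is fixed-parameter tractable in the backdoor width, for arbitrary CNF formulas and with no decomposition given, and
\item a formula of bounded backdoor width has balanced separators of bounded size that work under every assignment to their variables.
\end{enumerate}
Result~1 contains the known fixed-parameter tractability of \#SAT for incidence treewidth, for strong backdoor sets to acyclic or bounded-treewidth formulas, and for recursive backdoor depth. All of these parameters, and also cliquewidth, are unbounded on 3-CNF formulas of backdoor width at most~3.

The main difficulty is that different assignments call for different decompositions, so that the natural dynamic program for width $k$ has $n^{O(k)}$ subproblems. Our deterministic algorithm chooses separators that depend very little on the history of the search, and it meets only $n^{1+o(1)}$ subproblems for each fixed $k$.
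\end{abstract}

\section{Introduction}

Counting the satisfying assignments of a CNF formula (\#SAT) is a basic task of automated and probabilistic reasoning. Exact algorithms for it usually combine two operations: they branch on a variable, and they split the remaining formula into connected components. Treewidth is the classical explanation of when this works well~\cite{BDP03,Darwiche01,FMR08,SS10}. It overlooks one effect of branching, however. An assignment removes not only its variable but also every clause that it satisfies. One variable can therefore break up a highly connected formula, and its two values can do so in unrelated ways. This paper asks how far that effect can be exploited by a fixed-parameter algorithm.

\subsection{Strong Backdoor Sets}

A strong backdoor set~\cite{WGS03} is a set of variables all of whose assignments move the formula into a given base class. Gaspers and Szeider~\cite{GS12} proved that \#SAT is fixed-parameter tractable (FPT) in the size of a smallest strong backdoor set to acyclic formulas. They later extended this to base classes of bounded incidence treewidth~\cite{GS13}. Fomin et al.~\cite{FLMRS15} obtained faster SAT algorithms for bounded clause length. Bilyk et al.~\cite{BMSS26} recently showed that exact detection is FPT for treewidth~1 and W[1]-hard for each larger treewidth. See~\cite{GS26} for a survey, and~\cite{DGGSW26} for recent work on weak backdoor sets.

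Two refinements allow the backdoor itself to be large. \emph{Backdoor treewidth}~\cite{GRS17} decomposes a graph on the backdoor variables. This graph is formed by deletion and does not depend on their values. \emph{Recursive backdoor depth}, due to M\"ahlmann, Siebertz and Vigny~\cite{MSV21}, does recompute the components after each assignment, but it bounds the number of assignments on a branch. It was developed for the base classes Horn and 2-CNF by Dreier, Ordyniak and Szeider~\cite{DOS24}.

Backdoor size and backdoor depth are thus the versions of deletion distance and of treedepth in which variables are instantiated. We consider the corresponding version of treewidth.

\subsection{Backdoor Width}

Treewidth can be defined by a game. One player removes vertices one at a time, and after each removal the opponent picks a component in which to continue. The first player tries to keep the number of removed vertices adjacent to the current component small. We play this game on the incidence graph of a formula, with one change. When a variable is removed, the opponent gives it a value and the satisfied clauses are removed with it. These vertices together count as a single removal. We call the resulting parameter the \emph{backdoor width} $\bw(F)$; it is defined formally in Section~\ref{sec:prelim}. Our main result is the following.

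\begin{theorem}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm that, given a CNF formula $F$ and an integer $k\ge1$, runs in time $f(k)\|F\|^{O(1)}$ and either computes the number of satisfying assignments of $F$ or correctly reports that $\bw(F)>k$.
\end{theorem}

Table~\ref{tab:params} lists earlier parameters whose fixed-parameter tractability follows from Theorem~\ref{thm:main}. The converse implications are not available: Observation~\ref{obs:example} gives formulas of backdoor width at most~3 that cannot be brought to bounded treewidth by any bounded number of rounds of branching and splitting.

\begin{table}[tb]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\emph{Parameter} & \emph{Reference} & \emph{Bound on $\bw$}\\
\midrule
Incidence treewidth $t$ & \cite{FMR08,SS10} & $t$\\
Strong backdoor set of size $k$ to acyclic formulas & \cite{GS12} & $k+1$\\
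Strong backdoor set of size $k$ to incidence treewidth $t$ & \cite{GS13} & $k+t$\\
Recursive backdoor depth $d$ to variable-free formulas & \cite{MSV21} & $d$\\
\bottomrule
\end{tabular}
\caption{Earlier parameters that bound the backdoor width (Observation~\ref{obs:dominates}).}
\label{tab:params}
\end{table}

\subsection{\#SAT and Component Caching}

Model counters store the components they have solved and reuse them~\cite{BDP03}. In Bayesian inference, the related idea that a value can cut additional dependencies is known as context-specific independence~\cite{BFGK96}. Suppose that a formula has \emph{some} branching strategy under which every component is determined by at most $k$ of the decisions that led to it. There are $n^{O(k)}$ components of this kind, so tabulating them takes time $n^{O(k)}$. By Observation~\ref{obs:cache} such a formula has backdoor width bounded in terms of $k$. Theorem~\ref{thm:main} therefore removes $k$ from the exponent, without knowledge of the strategy.

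\section{Preliminaries}\label{sec:prelim}

\paragraph{Parameterized Complexity.}
An algorithm is FPT for a parameter $k$ if it runs in time $f(k)n^{O(1)}$ on inputs of size $n$, with $f$ computable~\cite{FG06}. The notation $O_p(\cdot)$ hides a factor that is a computable function of $p$. Logarithms are binary unless indicated. We use that $(\log n)^p=O_p(n)$.

\paragraph{Formulas.}
A clause is a set of literals without a complementary pair. A CNF formula $F$ has variables $\var(F)$, clauses $\cla(F)$ and total length $\|F\|$. The assignments to a variable set $X$ form the set $2^X$, and $\dom(\tau)$ is the domain of an assignment $\tau$. The \emph{incidence graph} $G=\inc(F)$ joins each clause to its variables. For $X\subseteq V(G)$ and $\alpha\in2^{X\cap\var(F)}$, the graph $G(X,\alpha)$ is obtained from $G$ by deleting $X$ and all clauses satisfied by $\alpha$. A set $X\subseteq\var(F)$ is a \emph{strong backdoor set to treewidth $t$} if $G(X,\alpha)$ has treewidth at most $t$ for all $\alpha\in 2^X$.\footnote{As in~\cite{GS13}, clauses that become equal remain distinct vertices. If they are merged instead, as in~\cite{BMSS26}, each vertex stands for at most $2^{k}$ clauses, and the bound $k+t$ in Table~\ref{tab:params} becomes $k+2^k(t+1)$.}

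\paragraph{Graphs.}
We write $N(S)$ and $N[S]$ for the open and closed neighborhoods of a vertex set, and identify components with their vertex sets. An \emph{elimination forest} of a graph is a rooted forest on its vertices such that every edge joins a vertex to one of its ancestors. A graph has treewidth at most $t$ if and only if it has an elimination forest in which $|N(T_u)|\le t$ for every $u$, where $T_u$ consists of $u$ and its descendants. Such a graph on $m$ vertices has at most $tm$ edges. A graph is \emph{$\Delta$-degenerate} if every nonempty subgraph has a vertex of degree at most $\Delta$. In that case one finds in polynomial time a vertex order in which each vertex has at most $\Delta$ earlier neighbors.

\paragraph{Backdoor Width.}
We modify the backdoor depth game of~\cite{DOS24}. Two players, Splitter and Connector, play on $G=\inc(F)$. First Connector chooses a component $D$ of $G$. Each round then goes as follows.
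\begin{enumerate}
\item Splitter \emph{selects} a vertex $v\in D$.
\item If $v$ is a clause, then $R_v=\{v\}$. If $v$ is a variable, then Connector gives it a value, and $R_v$ consists of $v$ and the clauses in $D$ satisfied by that value.
\item If $D=R_v$, the game ends. Otherwise Connector replaces $D$ by a component of $G[D\setminus R_v]$.
\end{enumerate}
A \emph{position} consists of the current set $D$ and the play so far. A previously selected vertex $v$ is \emph{active} in this position if $R_v$ has a neighbor in $D$. The \emph{width} of a strategy for Splitter is the largest number of active vertices in any position that can arise under it. The \emph{backdoor width} $\bw(F)$ is the least width of a strategy.

In any play the sets $R_v$ are disjoint, and every vertex of $N(D)$ lies in $R_v$ for some active $v$.

\section{Background and Methods}

We first justify the comparisons made in the introduction.

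\begin{observation}\label{obs:dominates}
If Splitter can force, within $d$ rounds, either the end of the game or a position in which $G[D]$ has treewidth at most $t$, then $\bw(F)\le d+t$.
\end{observation}
\begin{proof}
In that position fix an elimination forest of $G[D]$ that witnesses treewidth at most $t$. From then on Splitter selects the topmost vertex $u$ of the current set. Let $v$ be an active vertex selected in this second phase. Then $v$ is a proper ancestor of $u$, and the connected set $R_v$ has a neighbor in $T_u$. Hence $R_v$ meets $N(T_u)$. There are at most $t$ such $v$.
\end{proof}

\begin{observation}\label{obs:example}
There are 3-CNF formulas $F_n$ with $\bw(F_n)\le3$ on which Connector can keep the treewidth of $G[D]$ at least $n/2^d-2$ for $d$ rounds.
\end{observation}
\begin{proof}
For $1\le i\le n$, layer $i$ of $F_n$ consists of the clauses
\[
(x_i\vee v_{i-1,j}\vee u_{i,j}),\qquad(\neg x_i\vee u_{i,j}\vee v_{i,j})\qquad(1\le j\le n)
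\]
and their variables. Splitter selects $x_1,x_2,\dots$ in turn. After $x_i$ is assigned, only $x_i$ is active for the component of $x_{i+1}$. Every other component is a path for which at most $x_{i-1}$ and $x_i$ are active. Splitter finishes it with one more active vertex, as in the previous proof.

Each round damages at most two layers, and these are consecutive. So after $d$ rounds Connector can retain $r\ge n/2^d-2$ consecutive intact layers. They contain $K_{r,r}$ as a minor.
\end{proof}

These incidence graphs have no $K_{4,4}$ subgraph and unbounded treewidth, so their cliquewidth is unbounded too~\cite{GW00}.

\begin{observation}\label{obs:cache}
Suppose Splitter has a strategy that selects a variable whenever $D$ contains one, and under which every position $D$ is a component of $G(X_D,\alpha)$, where $X_D$ consists of at most $k$ previously selected variables and $\alpha$ records their values. Then $\bw(F)\le k+k^2+\dots+k^k$.
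\end{observation}
\begin{proof}
Clauses have at most $k$ literals, since Connector can follow a clause and falsify it. Let $v$ be active for $D$. If $v\in N(D)$, then $v\in X_D$. Otherwise $R_v$ contains a clause $c\in N(D)$, and $c$ is satisfied by some $v_1\in X_D$. If $v_1\ne v$, then $c$ was already a neighbor of the position $D_1$ in which $v_1$ was selected, so $c$ is satisfied by some $v_2\in X_{D_1}$. Continuing backwards through distinct variables of $c$, we reach $v$ within $k$ steps. Each step offers at most $k$ choices.
\end{proof}

We now outline the proof of Theorem~\ref{thm:main}. Section~\ref{sec:strong} shows that bounded backdoor width yields small \emph{strong separators}, which split a given set evenly under all their assignments. This needs an argument, because plays are long and different answers of Connector may lead to unrelated separators. Section~\ref{sec:ordered} rewrites the formula so that an assignment changes its graph only locally. Section~\ref{sec:finding} uses this locality to find separators in FPT time.

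Divide and conquer with these separators still takes time $n^{f(k)}$. Both values of a variable may leave almost the whole formula intact, and the two branches then go on to decompose it differently. Section~\ref{sec:counting} makes different branches arrive at the same subproblems. Separators that shrink a subproblem are drawn from a small pool shared with the subproblems that overlap it. Separators that reduce its boundary are determined by a constant-size sample of that boundary, and they are scheduled like the carries of a counter with a large base. As a result, a subproblem is described by one of its variables and $o(\log n)$ further bits.

Several ideas come from the theory of ordinary graph separators. Section~\ref{sec:strong} adapts the bramble lower bound for treewidth~\cite{ST93}, using the notion of killing from~\cite{GS12}. Lemma~\ref{lem:anti} is an analogue of the anti-isolation lemma for small cuts (see~\cite{PW18}). Sampling via VC-dimension was used to find balanced separators by Feige and Mahdian~\cite{FM06}.

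We rely on the following known results.

\begin{theorem}[see {\cite[Chapter~11]{FG06}} and \cite{Bodlaender96}]\label{thm:tw}
Suppose that for every vertex set $U$ of a graph one can delete at most $p$ vertices so that each component has at most $|U|/2$ vertices of $U$. Then the graph has a tree decomposition with bags of size at most $w=3p+1$, and one can be found in FPT time.
\end{theorem}

From such a decomposition one obtains in polynomial time, for any vertex set $U$,
\begin{itemize}
\item[(T1)] at most $w$ vertices whose deletion leaves two mutually nonadjacent parts, each with at most $2|U|/3$ vertices of $U$; and
\item[(T2)] for any integer $t\ge1$, at most $tw$ vertices whose deletion leaves at most $|U|/t$ vertices of $U$ in each component.
\end{itemize}

\begin{theorem}[\cite{VC71}]\label{thm:vc}
For a set system of VC-dimension at most $d$, every finite nonempty set $S$ of points has a nonempty subset $Q$, of size bounded by a computable function of $d$, such that every set $E$ of the system satisfies $|S\cap E|/|S|\le|Q\cap E|/|Q|+1/15$.
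\end{theorem}

Finally, more than $t!\,r^t$ distinct sets of size at most $t$ include a \emph{sunflower} of $r$ sets, that is, $r$ sets whose pairwise intersections all coincide~\cite{ER60}. Every coloring with $j$ colors of the edges of a complete graph on $3\cdot j!$ vertices has a monochromatic triangle~\cite{GG55}.

\section{Strong Separators}\label{sec:strong}

Let $G=\inc(F)$ and let $\mu:V(G)\to\mathbb N$ be a weight function. A set $X\subseteq V(G)$ is a \emph{strong separator} for $\mu$ if, for every $\alpha\in2^{X\cap\var(F)}$, each component of $G(X,\alpha)$ has at most half of the total weight. Throughout this section we fix $\mu$ and a strategy of width at most $k$, where $k\ge1$, and Splitter follows this strategy. Let
\[
\theta=16(k+1),\qquad g(k)=\theta^{\,2^{k+1}+1}.
\]

A vertex $v$ \emph{kills} a set $H\subseteq V(G)$ if $v\in H$, or if $v$ is a variable that occurs with both signs in the clauses of $H$. It \emph{touches} $H$ if $v\in N[H]$. The \emph{order} $\ord(\cP)$ of a family $\cP$ of vertex sets is the least size of a set that contains a killer of every member. It is $\infty$ if $\emptyset\in\cP$. Order is monotone and subadditive, and it does not decrease when members are replaced by subsets of themselves.

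Let $\cB$ be the family of connected sets with more than half of the total weight. Its members pairwise intersect. No vertex of $X$ kills a component of $G(X,\alpha)$. Hence a set that kills all members of $\cB$ is a strong separator, and our task is to bound $\ord(\cB)$. We call a set \emph{alive} if it is contained in the current position, and \emph{dead} otherwise.

\begin{lemma}\label{lem:hub}
Suppose that all members of $\cP\subseteq\cB$ are alive in a position $D$, and $\ord(\cP)\ge M>k+1$. Then there is a variable $y\in D$ such that the members of $\cP$ touched by $y$ have order at least $M/(k+1)$.
\end{lemma}
\begin{proof}
Consider a continuation of the play in which Connector gives arbitrary values and keeps some member of $\cP$ alive for as long as possible. Let $D^*$ be the last position with a living member, and let $v$ be the vertex selected there. Every member alive in $D^*$ meets $R_v$. Every other member is connected and intersects a living one, so it meets $N(D^*)$. It therefore meets $R_u$ for an active vertex $u$, and $u$ was selected during the continuation.

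Thus there are at most $k+1$ vertices $u\in D$ whose sets $R_u$ meet all members of $\cP$. For one of them, say $y$, the members meeting $R_y$ have order at least $M/(k+1)>1$. All of these are touched by $y$. If $y$ were a clause, it would kill all of them, so it is a variable.
\end{proof}

An \emph{$M$-configuration} consists of a position $D$, a variable $y\in D$, families $\cP_0,\dots,\cP_r$ of subsets of $D$, and disjoint sets $\Pi_0,\dots,\Pi_r$ of previously selected vertices, such that:
\begin{enumerate}
\item $\cP_0\subseteq\cB$, every $\cP_i$ has order at least $M$, and $\Pi_i\ne\emptyset$ for $i\ge1$;
\item $H\cup\{y\}$ is connected for every $i$ and every $H\in\cP_i$;
\item for $v\in\Pi_i$ and $H\in\cP_i$, the set $R_v$ has a neighbor in $H\cup\{y\}$, and for $i=0$ it has a neighbor in $H$.
\end{enumerate}
Its \emph{signature} is the sequence $(|\Pi_0|,\dots,|\Pi_r|)$. We compare signatures lexicographically, a proper prefix being smaller. If $M\ge1$, then all vertices of the sets $\Pi_i$ are active. So the entries of the signature sum to at most $k$, and there are fewer than $2^{k+1}$ possible signatures.

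\begin{lemma}\label{lem:config}
From an $M$-configuration with $M\ge\theta$, Connector can reach an $(M/\theta)$-configuration with a larger signature.
\end{lemma}
\begin{proof}
Let $T=M/4$. Connector stays in the component of $y$. Until the new configuration is reached, we maintain that the dead members of each $\cP_i$ have order less than $T$. When a vertex $v\neq y$ is selected, every living member not touched by $v$ stays alive, by condition~2. Suppose that Splitter now selects $v$.

\emph{Case 1: for some $i$, the living members of $\cP_i$ touched by $v$ have order at least $T$.} Take the least such $i$. If $v=y$, this case applies with $i=0$, because $y$ touches all members of $\cP_0$.

From these touched members discard those that $v$ kills. The rest have order at least $T-1$. If $v$ is a variable, it occurs with exactly one sign in each of them. Keep the members of one sign, chosen so that they have order at least $(T-1)/2$, and let Connector falsify the corresponding literal. Whether $v$ is a clause or a variable, we obtain a family of order at least $(T-1)/2\ge M/8$ whose members avoid $R_v$ and are adjacent to $v$. This is the new $\cP_i$. Add $v$ to $\Pi_i$ and drop all families of larger index. The signature has increased.

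If $i\ge1$, replace each $\cP_j$ with $j<i$ by its living members not touched by $v$. These have order at least $M-2T$. If $i=0$, Connector moves to the component that contains the pairwise intersecting members of $\cP_0$. Lemma~\ref{lem:hub} supplies a new variable $y$ and a subfamily of order at least $M/(8(k+1))$ touched by it, which replaces $\cP_0$.

\emph{Case 2: there is no such $i$.} Connector answers arbitrarily and stays with $y$. The dead members of each family now have order less than $2T$. If all these orders are still less than $T$, the play goes on.

Otherwise the dead members of some $\cP_i$ have order at least $T$. For each such member $H$, take a path in $H\cup\{y\}$ that starts at $y$ and has only its last vertex outside the current position. That vertex lies in $R_u$ for an active vertex $u$. As $H$ was alive in the given configuration, $u$ was selected later and lies in no $\Pi_j$. Let $H'\subseteq H$ be the possibly empty set of inner vertices of the path.

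There are at most $k$ active vertices. So for one choice of $u$ the corresponding sets $H'$ have order at least $T/k$. Let them form $\cP_{r+1}$, and let $\Pi_{r+1}=\{u\}$. Replace each older family by its living members, which have order at least $M-2T$. This is the required configuration.

The game is finite and cannot end before $y$ is selected, so one of the two cases eventually produces a new configuration.
\end{proof}

\begin{theorem}\label{thm:strong}
If $\bw(F)\le k$, then every weight function on $\inc(F)$ has a strong separator of size less than $g(k)$.
\end{theorem}
\begin{proof}
Suppose $\ord(\cB)\ge g(k)$. Connector starts in the component containing the members of $\cB$. Lemma~\ref{lem:hub} gives a $\theta^{2^{k+1}}$-configuration with signature $(0)$. Lemma~\ref{lem:config} can now be applied $2^{k+1}$ times, which produces more signatures than exist.
\end{proof}

\section{Ordered Formulas}\label{sec:ordered}

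An \emph{ordered formula} $\Phi$ is a CNF formula without empty clauses in which the literals of each clause are linearly ordered and each literal has an integer weight. Let $V=\var(\Phi)$. The weight $\omega(\beta)$ of an assignment is the product of the weights of the literals it makes true. Let $Z(\Phi)$ be the total weight of the satisfying assignments.

We evaluate clauses strictly from left to right. The \emph{head} of a clause under a partial assignment $\tau$ is its first literal not falsified by $\tau$, if there is one. The clause is \emph{open} if its head exists and is unassigned. In particular, a clause stays open even if a literal behind its unassigned head is already true. We also call the variable of that first literal the head.

The graph $\Gamma_\tau$ has vertex set $V\setminus\dom(\tau)$. For every open clause, it joins the head to all other unassigned variables of the clause. The components of $\Gamma_\tau$ are the \emph{regions} of $\tau$.

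A set $X\subseteq V$ is a \emph{$\gamma$-separator} for $U\subseteq V$ if every region of every $\alpha\in2^X$ contains at most $\gamma|U|$ variables of $U$. We call $\Phi$ \emph{$p$-separable} if every $U\subseteq V$ has a $\frac12$-separator of size at most $p$.

\subsection{The Reduction}

Let $\Delta=2^{k+1}k$ and $\Delta'=2^{k+1}(k+1)\Delta$. Given a vertex order of $G=\inc(F)$ in which each vertex has at most $\Delta$ earlier neighbors, the \emph{guards} of a clause are those of its variables that precede it. Each clause has at most $\Delta$ guards, and each variable is a non-guard in at most $\Delta$ of its clauses. The \emph{guard graph} joins two variables if they are guards of a common clause.

\begin{lemma}\label{lem:sparse}
If $\bw(F)\le k$, then $G$ is $\Delta$-degenerate, and for every such order the guard graph is $\Delta'$-degenerate.
\end{lemma}
\begin{proof}
Fix a strategy of width at most $k$, and draw $\sigma\in2^{\var(F)}$ uniformly at random. Consider all plays in which Connector answers according to $\sigma$. Let $G_\sigma$ be the subgraph of $G$ induced by the vertices selected in these plays. It contains every variable. The plays form an elimination forest of $G_\sigma$, and the neighbors of a subtree $T_u$ are active when $u$ is selected. So $G_\sigma$ has treewidth at most $k$.

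Follow the play that stays with a given clause $c$. While $c$ is present, all its selected variables are active, so there are at most $k$ of them. Each newly selected variable of $c$ falsifies its literal with probability $1/2$, independently of the play so far. Hence $c\in V(G_\sigma)$ with probability at least $2^{-k}$. Taking expectations, any $m$ vertices of $G$ span at most $2^kkm$ edges. This proves the first claim.

In a tree decomposition of $G_\sigma$, replace each clause by its guards. This shows that the edges of the guard graph arising from clauses of $G_\sigma$ form a graph of treewidth at most $(k+1)\Delta$. Each edge of the guard graph is among them with probability at least $2^{-k}$, and the second claim follows in the same way.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $p=g(k)(\Delta'+(\Delta+2)^2)$. Given $F$ and $k$, one can in FPT time either conclude that $\bw(F)>k$ or construct an ordered formula $\Phi$ of length $\|F\|^{O(1)}$, with weights in $\{-1,1,2\}$, such that $Z(\Phi)$ is $2^{|\cla(F)|}$ times the number of satisfying assignments of $F$. If $\bw(F)\le k$, then $\Phi$ is $p$-separable.
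\end{lemma}
\begin{proof}
Compute degeneracy orders for the two graphs of Lemma~\ref{lem:sparse}; if this fails, then $\bw(F)>k$. For a clause $c$, let $\vec g_c$ be the sequence of its guard literals, arranged by the order of the guard graph. Introduce variables $z_c,z'_c$, and replace $c$ by the ordered clauses
\[
(\vec g_c,\ z_c,\ z'_c)\qquad\text{and}\qquad(\vec g_c,\ \neg z_c,\ \neg l)\quad\text{for each non-guard literal $l$ of $c$.}
\]
The literal $z_c$ has weight $-1$, the literal $\neg z_c$ has weight $2$, and all others have weight $1$.

Fix an assignment to $\var(F)$ and sum over $z_c,z'_c$. If a guard literal of $c$ is true, the sum is $(2-1)\cdot2=2$. Otherwise $z_c=0$ contributes $2$, while $z_c=1$ contributes $-2$ if all non-guard literals are false and $0$ if not. So the sum is $2$ when $c$ is satisfied and $0$ when it is not. This gives the value of $Z(\Phi)$.

Now let $\bw(F)\le k$ and $U\subseteq V$. Let $\pi:V\to V(G)$ send $z_c$ and $z'_c$ to $c$ and fix the other variables. By Theorem~\ref{thm:strong}, there is a strong separator $X$ for $\mu(v)=|U\cap\pi^{-1}(v)|$ with $|X|<g(k)$. Let $X^+$ consist of $\pi^{-1}(X)$ and all variables that precede a member of $\pi^{-1}(X)$ in some clause of $\Phi$. A variable of $X$ contributes at most $1+\Delta'+\Delta(\Delta+1)$ elements to $X^+$, and a clause at most $\Delta+2$. Hence $|X^+|\le p$.

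Let $\alpha\in2^{X^+}$, and let $\alpha_0$ be its restriction to $X\cap\var(F)$. Consider an edge of $\Gamma_\alpha$ that arises from a clause replacing $c$. The head of that clause is not its last literal, so it is a guard of $c$ or $z_c$. The head lies outside $X^+$. Therefore $c\notin X$, no non-guard variable of $c$ is in $X$, and every guard of $c$ in $X$ precedes the head and has a false literal. Thus $c$ is present in $G(X,\alpha_0)$, and $\pi$ maps both ends of the edge into the component of $c$.

It follows that $\pi$ maps each region of $\alpha$ into one component of $G(X,\alpha_0)$, except possibly for regions that consist of a single variable. So $X^+$ is a $\frac12$-separator for $U$ if $|U|\ge2$. If $|U|\le1$, then $U$ itself is one.
\end{proof}

\subsection{Properties of Regions}

The next three lemmas hold for all ordered formulas.

\begin{lemma}[Locality]\label{lem:local}
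Let $\rho$ and $\alpha$ be assignments with disjoint domains, and let $Y=\dom(\alpha)$.
\begin{enumerate}
\item[(a)] $\Gamma_{\rho\cup\alpha}$ is obtained from $\Gamma_\rho-Y$ by adding edges, each of which joins two $\Gamma_\rho$-neighbors of one vertex of $Y$.
\item[(b)] If $Y$ is partitioned into sets $Y_i$ that are mutually nonadjacent in $\Gamma_\rho$, then the edges added for $\alpha$ are exactly those added for the restrictions $\alpha|_{Y_i}$.
\item[(c)] Every region of $\rho\cup\alpha$ lies in a region of $\rho$. A region of $\rho$ disjoint from $Y$ is a region of $\rho\cup\alpha$, and the same open clauses have their heads in it.
\end{enumerate}
\end{lemma}
\begin{proof}
A clause that is not open stays so. An open clause whose head is outside $Y$ keeps its head. New edges therefore come only from open clauses with their head in $Y$. All other unassigned variables of such a clause are adjacent to that head. This gives (a). If the head is in $Y_i$, the clause has no variable in any other $Y_j$, which gives (b). Statement (c) follows from the same facts.
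\end{proof}

A \emph{$t$-region} is a region of an assignment to at most $t$ variables. For $t\ge1$ let
\[
a(t)=2^t\,t!\,\bigl(3\cdot(t^2)!\bigr)^t=2^{O(t^4)}.
\]

\begin{lemma}[Anti-Isolation]\label{lem:anti}
Let $D_1,\dots,D_m$ be $t$-regions with a common variable $b$. If each $D_i$ contains a variable $v_i$ that lies in no other $D_j$, then $m\le a(t)$.
\end{lemma}
\begin{proof}
Suppose $m>a(t)$, and let $D_i$ be a region of $\tau_i$, where $|\dom(\tau_i)|\le t$. The $\tau_i$ are distinct, since $\tau_i$ and $b$ determine $D_i$. By averaging, some total assignment extends at least $2^{-t}m$ of them, and these have distinct domains. Among them are $3\cdot(t^2)!$ whose domains form a sunflower. We keep only these. Let $\rho$ be their common part. The sets $Y_i=\dom(\tau_i)\setminus\dom(\rho)$ are pairwise disjoint. Number the elements of each $Y_i$ by distinct integers from $1,\dots,t$.

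By Lemma~\ref{lem:local}(a), there is a path $P_i$ in $\Gamma_\rho$ from $v_i$ to $b$ inside $D_i\cup Y_i$. For $j\ne i$ this path meets $Y_j$; otherwise it would be a path in $\Gamma_{\tau_j}$, giving $v_i\in D_j$. Let $y_{ij}$ be the first vertex of $Y_j$ on $P_i$. As $y_{ij}\notin Y_i$, we have $y_{ij}\in D_i$.

Color each pair $i<j$ by the ordered pair consisting of the number of $y_{ij}$ in $Y_j$ and the number of $y_{ji}$ in $Y_i$. There is a monochromatic triangle $i<j<l$. For it we have
\[
y_{jl}=y_{il}\in D_i\qquad\text{and}\qquad y_{ji}=y_{li}\in D_l.
\]
If $y_{jl}$ comes before $y_{ji}$ on $P_j$, then the part of $P_j$ from $v_j$ to $y_{jl}$ avoids $Y_i$. It is then a path in $\Gamma_{\tau_i}$, so $v_j\in D_i$. If $y_{ji}$ comes first, we get $v_j\in D_l$ in the same way. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:union}
\textup{(a)} The $t$-regions have VC-dimension at most $a(t)+1$.
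\textup{(b)} For every variable $b$ and every $s\ge1$, the union of the $t$-regions that contain $b$ and have size at most $s$ has size at most $2a(t)s$.
\end{lemma}
\begin{proof}
If $\{b,v_1,\dots,v_m\}$ is shattered, then regions with traces $\{b,v_i\}$ satisfy the hypothesis of Lemma~\ref{lem:anti}. This gives (a).

For (b), let $U$ be the union. For each $v\in U$ choose one of the regions, $D_v$, that contains $v$, and join $v$ to all other elements of $D_v$. This defines a graph on $U$ of average degree at most $2(s-1)$. It has an independent set of size at least $|U|/(2s)$, and Lemma~\ref{lem:anti} applies to the regions chosen for that set.
\end{proof}

\section{Finding Separators}\label{sec:finding}

In this section and the next, $\Phi$ is a $p$-separable ordered formula with $n$ variables, and FPT refers to the parameter $p$.

Every graph $\Gamma_\rho$ satisfies the hypothesis of Theorem~\ref{thm:tw}. Indeed, let $X$ be a $\frac12$-separator for $U$, and choose $\alpha\in2^X$ consistent with $\rho$. Then $\Gamma_\rho-X$ is a subgraph of $\Gamma_{\rho\cup\alpha}$, whose components lie in regions of $\alpha$. So (T1) and (T2) are available in each $\Gamma_\rho$, with $w=3p+1$.

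We first consider separating a bounded set of terminals. An \emph{instance} is a triple $(\rho,I,S)$, where $I$ and $S$ are disjoint vertex sets of $\Gamma_\rho$ with $N(I)\subseteq S$. Let $X\subseteq I$. Each $\alpha\in2^X$ partitions $S$ according to the components of $\Gamma_{\rho\cup\alpha}[(I\setminus X)\cup S]$. These partitions are the \emph{outcomes} of $X$. A set $X'\subseteq I$ \emph{dominates} $X$ if every outcome of $X'$ refines some outcome of $X$. By Lemma~\ref{lem:local}(a), assigning further variables of $I$ only refines the partition.

\begin{lemma}\label{lem:list}
Given an instance $(\rho,I,S)$ and $j\le p$, one can compute a family $\cL(\rho,I,S,j)$ of subsets of $I$ such that every $X\subseteq I$ with $|X|\le j$ is dominated by a member of size at most $2^{|X|}-1$. The size of the family is bounded in terms of $|S|$, and the algorithm is FPT in $p+|S|$.
\end{lemma}
\begin{proof}
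If $j=0$ or $I=\emptyset$, return $\{\emptyset\}$. Otherwise apply (T1) in $\Gamma_\rho$ once to $I$ and once to $S$. Let $W$ be the union of the two deleted sets. Intersecting the parts divides $I\setminus W$ into mutually nonadjacent sets $I_1,\dots,I_4$. With $S_i=N(I_i)\subseteq S\cup(W\cap I)$, we have
\[
|I_i|\le\tfrac23|I|,\qquad|S_i|\le\tfrac23|S|+2w.
\]
By recursion, form two kinds of candidates:
\begin{enumerate}
\item $\{x\}\cup X_0\cup X_1$, where $x\in W\cap I$ and $X_\epsilon\in\cL(\rho\cup\{x\mapsto\epsilon\},I\setminus\{x\},S,j-1)$ for $\epsilon=0,1$;
\item $X_1\cup\dots\cup X_4$, where $X_i\in\cL(\rho,I_i,S_i,j)$.
\end{enumerate}
The triples in the first item are instances by Lemma~\ref{lem:local}(a). Discard the candidates of size $2^j$ or more. For each set of outcomes that occurs among the others, keep one smallest candidate. This pruning preserves the required property, so it suffices to dominate a given $X$ by a candidate of size at most $2^{|X|}-1$.

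Suppose $X$ contains some $x\in W$. For $\epsilon=0,1$, choose $X_\epsilon$ of size at most $2^{|X|-1}-1$ that dominates $X\setminus\{x\}$ in the instance with $x\mapsto\epsilon$. An assignment to $\{x\}\cup X_0\cup X_1$ with $x\mapsto\epsilon$ gives a partition that refines an outcome of $X_\epsilon$ in that instance, and hence an outcome of $X$. So this candidate is as required.

Suppose $X\cap W=\emptyset$. Choose $X_i$ of size at most $2^{|X\cap I_i|}-1$ that dominates $X\cap I_i$. These sizes sum to at most $2^{|X|}-1$. Let $\alpha$ be any assignment to variables of $I\setminus W$. By Lemma~\ref{lem:local}(a) and (b), its graph in $(\rho,I,S)$ is the union of $\Gamma_\rho[S\cup(W\cap I)]$ and the graphs of the restrictions $\alpha|_{I_i}$ in the instances $(\rho,I_i,S_i)$. These graphs share no vertex of any $I_i$. So the partition of $S$ is determined by the four partitions of the sets $S_i$, and refining the latter refines the former. Hence $X_1\cup\dots\cup X_4$ dominates $X$.

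For the running time, all terminal sets have size at most $\max(|S|,6w)$, so each call takes FPT time apart from its recursive calls. The calls reachable from a given call through the second item alone form a tree of depth $O(\log n)$, with disjoint sets $I$ on each level. Each of them makes at most $4w$ calls with parameter $j-1$ and a smaller set $I$. The sizes $|I|$ of all calls therefore sum to at most $n\cdot O(w\log n)^{p+1}=O_p(n^2)$. Only calls with $I\ne\emptyset$ recurse, so the number of calls is $O_p(n^2)$ too.
\end{proof}

\begin{lemma}\label{lem:sep}
There is a deterministic FPT algorithm that, given $U\subseteq V$, computes a $\frac35$-separator $\sep(U)$ for $U$ of size at most $2^p$.
\end{lemma}
\begin{proof}
Call a set $X$ of vertices of $\Gamma_\rho$ \emph{$\gamma$-good for $\rho$} if, for every $\alpha\in2^X$, each region of $\rho\cup\alpha$ has at most $\gamma|U|$ variables of $U$. We give a procedure with input $(\rho,j)$, where $j\le p$. If some set of size at most $j$ is $\frac12$-good for $\rho$, it finds a $\frac35$-good set of size less than $2^j$. The lemma is the case $(\emptyset,p)$.

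By (T2), find a set $W$ of at most $10\cdot2^{p+1}w$ vertices such that each component of $\Gamma_\rho-W$ has at most $|U|/(10\cdot2^{p+1})$ variables of $U$. Call these components \emph{cells}. If $j>0$, then for each $x\in W$ recurse on both values of $x$ with parameter $j-1$. If both calls succeed for some $x$, return the union of their results and $\{x\}$. Otherwise test the members of $\cL(\rho,V(\Gamma_\rho)\setminus W,W,j)$, and return one that is $\frac35$-good if there is one. The recursion has depth at most $p$ and branching bounded in terms of $p$.

Let $X$ be $\frac12$-good with $|X|\le j$. If $X$ meets $W$, the first attempt succeeds by induction. Otherwise the list has a set $X'$ that dominates $X$, and we show that $X'$ is $\frac35$-good. Let $\alpha'\in2^{X'}$, and choose $\alpha\in2^X$ whose partition of $W$ is refined by that of $\alpha'$. Let $J$ be the union of the cells that meet $X\cup X'$. There are at most $2^{p+1}$ of them, so $|J\cap U|\le|U|/10$.

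Consider a region $D'$ of $\rho\cup\alpha'$. If it avoids $W$, it lies in one cell by Lemma~\ref{lem:local}(a). Otherwise $D'\cap W$ lies in one region $D$ of $\rho\cup\alpha$. A cell outside $J$ has the same incident edges in $\Gamma_\rho$, $\Gamma_{\rho\cup\alpha}$ and $\Gamma_{\rho\cup\alpha'}$. If it meets $D'$, then it has a neighbor in $D'\cap W$, and so it lies in $D$. Hence $D'\subseteq D\cup J$, and $|D'\cap U|\le|U|/2+|U|/10$.
\end{proof}

It will be essential that $\sep(U)$ depends only on $\Phi$ and $U$, and not on the subproblem in which it is used.

\section{Counting}\label{sec:counting}

Let $h=2^p$. Let $q\ge1$ be the bound on the sample size from Theorem~\ref{thm:vc} for VC-dimension $a(h)+1$. Define
\begin{align*}
B&=(q+1)^4, & K&=4hB, & L&=\lceil\log_B(\log^2n)\rceil,\\
\kappa&=(K+h)(L+1), & \ell&=\lceil\log_{5/3}(4a(\kappa))\rceil, & \lambda&=\log\log n.
\end{align*}
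The numbers $h,q,B,K$ depend only on $p$. Moreover,
\begin{equation}\label{eq:sizes}
\kappa=O_p(\lambda),\qquad a(\kappa)=2^{O_p(\lambda^4)},\qquad\ell=O_p(\lambda^4),\qquad(q+1)^L\le(q+1)\sqrt{\log n}.
\end{equation}
If $n$ is below a computable threshold depending on $p$, we count by exhaustive search. We may therefore assume that $n$ is large, and in particular that $\ell(\log n+1)\le\log^2n$.

\subsection{States and Steps}

A \emph{state} is a pair $(\tau,D)$, where $D$ is a region of $\tau$ and each variable of $\dom(\tau)$ carries a nonnegative integer, its \emph{level}. The clauses \emph{of the state} are the clauses open under $\tau$ that have their head in $D$. All their unassigned variables lie in $D$. The \emph{value} $Z(\tau,D)$ is the total weight of those $\beta\in2^D$ for which $\tau\cup\beta$ satisfies these clauses. The initial states are the pairs $(\emptyset,D)$, and $Z(\Phi)$ is the product of their values.

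A \emph{step of level $i$} with a set $X\subseteq V$ produces the children of $(\tau,D)$ as follows. Let $\alpha$ range over the assignments to $X$ that agree with $\tau$ on $X\cap\dom(\tau)$ and are $0$ outside $\dom(\tau)\cup D$. For each such $\alpha$, let $D'$ range over the regions of $\tau\cup\alpha$ contained in $D$. By Lemma~\ref{lem:local}(c), $D'$ lies in a region $E$ of $\alpha$ alone. The corresponding child is $(\tau',D')$, where
\[
\tau'=\alpha\cup\tau|_E.
\]
The variables of $X$ receive level $i$, and those of $\dom(\tau)\cap E$ keep their levels. All other assigned variables are forgotten.

\begin{lemma}\label{lem:step}
The children are states, and
\[
Z(\tau,D)=\sum_\alpha\omega(\alpha|_D)\prod_{D'}Z(\tau',D'),
\]
where we omit each $\alpha$ for which $\tau\cup\alpha$ falsifies all literals of some clause of the state.
\end{lemma}
\begin{proof}
Under $\tau\cup\alpha$, each clause of the state is entirely false, or has a true head, or is open with its head in exactly one of the regions $D'$. No other clause is open with its head in $D$. This proves the identity with $\tau\cup\alpha$ in place of $\tau'$.

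Since $\alpha\subseteq\tau'\subseteq\tau\cup\alpha$, the set $D'$ lies in a region $D''$ of $\tau'$, and $D''\subseteq E$. Then $D''$ avoids $\dom(\tau\cup\alpha)$. By Lemma~\ref{lem:local}(c), $D''=D'$, and the clauses of $(\tau',D')$ and $(\tau\cup\alpha,D')$ are the same. Their variables lie in $D'\cup\dom(\tau')$, so the two values are equal.
\end{proof}

\subsection{The Algorithm}

The algorithm keeps a set of \emph{pending} states, starting with the initial ones. It has one round for each $s=n,n/2,n/4,\dots$ with $s\ge1$. At the start of round $s$, every pending state will have $|D|\le s$ and $|\dom(\tau)|\le\kappa$. The round processes those with $|D|>s/2$. Let $\cD$ be the family of their regions; the round is skipped if it is empty. For $b\in V$, let $U_b$ be the union of the members of $\cD$ that contain $b$. Lemma~\ref{lem:union}(b) gives
\begin{equation}\label{eq:ub}
|U_b|\le2a(\kappa)s.
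\end{equation}

\begin{lemma}\label{lem:centers}
In time polynomial in $n+|\cD|$, one can find a set $C\subseteq V$ that meets every member of $\cD$ and satisfies $|C\cap U_b|\le m$ for all $b\in V$, where $m=O(a(\kappa)\kappa\log n)$.
\end{lemma}
\begin{proof}
There are at most $n(2n+1)^\kappa$ regions in $\cD$, so $r=\lceil\ln(4|\cD|)\rceil=O(\kappa\log n)$. Put each variable into $C$ independently with probability $\min(1,2r/s)$. A given member of $\cD$ is missed with probability at most $1/(4|\cD|)$. By~\eqref{eq:ub}, the expectation of $2^{|C\cap U_b|}$ is at most $e^{4a(\kappa)r}$. For $m=6a(\kappa)r+\lceil\log(4n)\rceil$, the quantity
\[
|\{D\in\cD:C\cap D=\emptyset\}|+\sum_{b\in V}2^{|C\cap U_b|-m}
\]
thus has expectation at most $1/2$. Any $C$ that makes it less than $1$ is as required. If $m\ge n$, take $C=V$. Otherwise the conditional expectation of each term is an explicit product, and we decide the variables one at a time without increasing the total.
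\end{proof}

The round computes $C$ and then grows a tree from each state $(\tau,D)$ that it processes. Each node of the tree is a state together with an auxiliary set $U\supseteq D$. At the root, choose $z\in C\cap D$ and let $U=U_z$. At each node apply the first of the following rules that is applicable.

\begin{myrule}[Carry]\label{rule:carry}
If some level has more than $K$ variables, let $i$ be the highest such level and let $S$ be its set of variables. Find $Q\subseteq S$ with $|Q|\le q$ such that $\sep(Q)$ is a $\frac23$-separator for $S$. Perform a step of level $i+1$ with $X=\sep(Q)$. The children inherit $U$.
\end{myrule}

\begin{myrule}[Shrink]\label{rule:shrink}
If this rule has been applied fewer than $\ell$ times on the current branch in this round, perform a step of level $0$ with $X=\sep(U)$. Each child receives the auxiliary set $U\cap E$, where $E$ is the region used to define that child.
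\end{myrule}

The states at which neither rule applies become pending in place of the root, and identical pending states are merged. After the last round, the values of all states are computed from those of their children by Lemma~\ref{lem:step}.

\begin{lemma}\label{lem:sound}
The set $Q$ in Rule~\ref{rule:carry} exists and can be found in FPT time. Every state that is generated uses only the levels $0,\dots,L$, with at most $K+h$ variables on each, so $|\dom(\tau)|\le\kappa$. Every tree has depth at most $2\ell+\kappa$, and every state pending after round $s$ has $|D|\le s/2$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:vc} to $S$ and the system of $h$-regions, using Lemma~\ref{lem:union}(a). For the resulting $Q$, every region of an assignment to $\sep(Q)$ is an $h$-region and contains at most $(3/5+1/15)|S|=2|S|/3$ variables of $S$. So a suitable $Q$ exists.

A step adds at most $h$ variables to its own level and none to any other. It is performed only when its own level has at most $K$ variables. Hence no level ever exceeds $K+h$, and $Q$ can be found by trying all subsets of $S$.

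Consider a branch that starts at an initial state and may run through several rounds. Let $t_i$ be its number of steps of level $i$. Directly after a step of level $i+1$, level $i$ has at most $\frac23(K+h)\le\frac34K$ variables. So more than $K/(4h)=B$ steps of level $i$ are needed before the next step of level $i+1$, and also before the first one. Thus $t_{i+1}\le t_i/B$. As $t_0\le\ell(\log n+1)\le B^L$, we get $t_{L+1}=0$.

Rule~\ref{rule:shrink} increases $|\dom(\tau)|$ by at most $h$. Rule~\ref{rule:carry} decreases it by at least $K/3-h\ge h$. Within one round, a branch therefore has at most $\ell+\kappa$ carries, which gives the depth bound.

Both rules preserve $D\subseteq U$. Each application of Rule~\ref{rule:shrink} multiplies $|U|$ by at most $3/5$. By~\eqref{eq:ub}, a state at which neither rule applies has $|D|\le(3/5)^\ell\cdot2a(\kappa)s\le s/2$.
\end{proof}

In particular, the conditions assumed at the start of each round hold, and no state is pending after the last round. It remains to show that merging keeps the number of states small.

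\begin{lemma}\label{lem:count}
The algorithm generates at most $n\cdot2^{O_p(\lambda^5\sqrt{\log n})}$ distinct states.
\end{lemma}
\begin{proof}
Fix $b\in V$. We count the states whose region contains $b$. Regions only shrink along a branch, so the regions of all their ancestors contain $b$ as well.

First consider the auxiliary sets used with such states. In a given round, a root containing $b$ starts with $U_z$ for some $z\in C\cap U_b$. There are at most $m$ choices for $z$. When Rule~\ref{rule:shrink} is applied, $U$ determines $X=\sep(U)$. There are at most $2^h$ assignments $\alpha$ to $X$, and $E$ must be the region of $\alpha$ that contains $b$. Carries do not change $U$. So at most $(\log n+1)\,m\,2^{h(\ell+1)}$ auxiliary sets occur in all rounds together. Let $A_0$ be the union of the sets $\sep(U)$ over all of them. By~\eqref{eq:sizes}, $|A_0|\le2^{O_p(\lambda^4)}$.

Now define
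\[
A_{i+1}=\bigcup\{\sep(Q):Q\subseteq A_i,\ |Q|\le q\}.
\]
By induction along a branch, the variables of level $i$ of any state containing $b$ lie in $A_i$. Let $M=\max(h,|A_0|)+1$. Since $|A_{i+1}|\le h(|A_i|+1)^q$, we have $|A_i|+1\le M^{(q+1)^i}$. By~\eqref{eq:sizes}, this gives
\[
|A_i|\le2^{O_p(\lambda^4\sqrt{\log n})}\qquad(0\le i\le L).
\]
A state containing $b$ is determined by its assigned variables with their values and levels. Hence the number of these states is at most
\[
\prod_{i=0}^L(2|A_i|+1)^{K+h}\le2^{O_p(\lambda^5\sqrt{\log n})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\bw(F)\le k$. Lemma~\ref{lem:reduction} gives a $p$-separable ordered formula $\Phi$, with $p$ computable from $k$. By Lemmas~\ref{lem:step} and~\ref{lem:sound}, the algorithm of this section computes $Z(\Phi)$. Dividing by $2^{|\cla(F)|}$ gives the number of satisfying assignments of $F$.

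Since $\lambda^5\sqrt{\log n}=o(\log n)$, Lemma~\ref{lem:count} shows that there are at most $n^2$ distinct states once $n$ exceeds a computable threshold depending on $p$. Each is the root of at most one tree. The region sizes of the children of a node sum to at most $2^h$ times its own region size. A tree thus has at most $n\,2^{h(2\ell+\kappa+1)}=n\,2^{O_p(\lambda^4)}$ nodes, which is at most $n^2$ for large $n$. Each node takes FPT time by Lemmas~\ref{lem:sep} and~\ref{lem:sound}, and all values have $O(n)$ bits. So the total time is $f(k)\|F\|^{O(1)}$ for a computable $f$.

On an arbitrary input, we report $\bw(F)>k$ if a subroutine fails or this time bound is exceeded. Any number that is returned is correct, because the identities in Lemmas~\ref{lem:reduction} and~\ref{lem:step} hold regardless of the backdoor width.
\end{proof}

\section{Conclusion}

Counting stays fixed-parameter tractable when the separators of a tree decomposition are given the full power of strong backdoor sets, even if every branch needs its own decomposition and there is no bound on the depth. The function $f$ in our proof is a tower of several exponentials, so the result is a classification and not a practical algorithm. It would be interesting to know whether a single-exponential dependence on $k$ is possible. Our algorithm also does not compute the backdoor width, and we leave the complexity of doing so open.

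For the decision problem, one can let the game end as soon as the current formula is Horn or 2-CNF. This would give a common generalization of backdoor treewidth~\cite{GRS17} and backdoor depth~\cite{DOS24} for those base classes. Such formulas may be dense, so Lemma~\ref{lem:sparse} would need a replacement.

{\small
\begin{thebibliography}{99}

\bibitem{BDP03} F.~Bacchus, S.~Dalmao, and T.~Pitassi. Algorithms and complexity results for \#SAT and Bayesian inference. In \emph{FOCS}, 2003.

\bibitem{BMSS26} O.~Bilyk, A.~Munduzbaev, R.~Sharma, and M.~Siam. Strong backdoor to forests is FPT: Tight linear-time FPT for essentially general SAT. arXiv:2611.12321, 2026.

\bibitem{Bodlaender96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25, 1996.

\bibitem{BFGK96} C.~Boutilier, N.~Friedman, M.~Goldszmidt, and D.~Koller. Context-specific independence in Bayesian networks. In \emph{UAI}, 1996.

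\bibitem{Darwiche01} A.~Darwiche. Recursive conditioning. \emph{Artificial Intelligence}, 126, 2001.

\bibitem{DGGSW26} J.~Dreier, R.~Ganian, M.~Gr\"undel, R.~Sharma, and S.~Wietheger. Solving SAT via treewidth backdoors in linear time: Beyond sparsity. arXiv:2610.18540, 2026.

\bibitem{DOS24} J.~Dreier, S.~Ordyniak, and S.~Szeider. SAT backdoors: Depth beats size. \emph{J. Comput. Syst. Sci.}, 2024. arXiv:2202.08326.

\bibitem{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.

\bibitem{FM06} U.~Feige and M.~Mahdian. Finding small balanced separators. In \emph{STOC}, 2006.

\bibitem{FMR08} E.~Fischer, J.~A. Makowsky, and E.~V. Ravve. Counting truth assignments of formulas of bounded tree-width or clique-width. \emph{Discrete Appl. Math.}, 156, 2008.

\bibitem{FG06} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.

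\bibitem{FLMRS15} F.~V. Fomin, D.~Lokshtanov, N.~Misra, M.~S. Ramanujan, and S.~Saurabh. Solving $d$-SAT via backdoors to small treewidth. In \emph{SODA}, 2015.

\bibitem{GRS17} R.~Ganian, M.~S. Ramanujan, and S.~Szeider. Backdoor treewidth for SAT. In \emph{SAT}, 2017.

\bibitem{GS12} S.~Gaspers and S.~Szeider. Backdoors to acyclic SAT. In \emph{ICALP}, 2012.

\bibitem{GS13} S.~Gaspers and S.~Szeider. Strong backdoors to bounded treewidth SAT. In \emph{FOCS}, 2013. arXiv:1204.6233.

\bibitem{GS26} S.~Gaspers and S.~Szeider. Backdoors to satisfaction continued. \emph{Computer Science Review}, 60, 2026.

\bibitem{GG55} R.~E. Greenwood and A.~M. Gleason. Combinatorial relations and chromatic graphs. \emph{Canadian J. Math.}, 7, 1955.

\bibitem{GW00} F.~Gurski and E.~Wanke. The tree-width of clique-width bounded graphs without $K_{n,n}$. In \emph{WG}, 2000.

\bibitem{MSV21} N.~M\"ahlmann, S.~Siebertz, and A.~Vigny. Recursive backdoors for SAT. In \emph{MFCS}, 2021. arXiv:2102.04707.

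\bibitem{PW18} M.~Pilipczuk and M.~Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory}, 10, 2018.

\bibitem{SS10} M.~Samer and S.~Szeider. Algorithms for propositional model counting. \emph{J. Discrete Algorithms}, 8, 2010.

\bibitem{ST93} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B}, 58, 1993.

\bibitem{VC71} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16, 1971.

\bibitem{WGS03} R.~Williams, C.~Gomes, and B.~Selman. Backdoors to typical case complexity. In \emph{IJCAI}, 2003.

\end{thebibliography}
}

\end{document}
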